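\documentclass[12pt, oneside, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Gm{\mathbb{G}_{\mathrm m}}
\def\Qb{\overline{\mathbb{Q}}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rank}{rank}

\title{Independent multipliers of rational maps in bounded period}
\author{Claude}
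\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove lower bounds for the number of multiplicatively independent multipliers of a complex rational map that are uniform over the moduli space. For all $d$ and $r$ there is an integer $N$ such that every map of degree $d$, other than a power, Chebyshev or Latt\`es map, has $r$ cycles of period at most $N$ whose characteristic exponents are linearly independent over $\Q$. For each large period $n$, a fixed proportion of the exponents are independent, apart from finitely many conjugacy classes of such maps. For all of these maps, the multipliers of period $n$ generate a group of rank at least $d^n/(Cn^4)$, where $C$ depends only on $d$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Fix an integer $d\ge2$. A complex rational map of degree $d$ is given by $f=[P:Q]$, where $P$ and $Q$ are coprime binary forms of degree $d$. These maps form a Zariski open subset $\Rat_d$ of $\P^{2d+1}$. Its quotient by conjugacy is the moduli space $\rat_d=\Rat_d/\PGL_2$, an affine variety of dimension $2d-2$ defined over $\Q$, see~\cite{Sil12}. We write $[f]$ for the class of $f$.

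\medskip

Let $\Per_n(f)$ be the set of fixed points of $f^n$. The \emph{multiplier} of $x\in\Per_n(f)$ is $\lambda(x)=(f^n)'(x)$. When it is non-zero, we call $\log|\lambda(x)|$ the \emph{length} of $x$, and $\frac1n\log|\lambda(x)|$ its characteristic exponent. Away from the flexible Latt\`es maps, only finitely many classes can share the same multipliers (McMullen~\cite{McM87}), or even the same lengths (Ji--Xie~\cite{JX23}).

A map is \emph{exceptional} if it is a Latt\`es map, or is conjugate to $z^{\pm d}$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial. All lengths of an exceptional map lie on the line $\Q\log d$, see~\cite{Mi06b}. Other maps behave very differently. Zdunik~\cite{Zdu14} showed that they have a cycle whose exponent exceeds the Lyapunov exponent. Their multipliers are not all integers (Ji--Xie~\cite{JX23}), as Milnor had conjectured, and do not lie in a single number field (Huguin~\cite{Hug23}). Answering a question of Levy and Tucker, Ji--Xie--Zhang~\cite{JXZ23} proved that their lengths span a $\Q$-vector space of infinite dimension. Zhang~\cite{Zha26} has since found a second proof and an extension to finitely generated fields. These theorems concern one map at a time, and they do not say at which period the independence appears.

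\medskip

The theory of degenerations suggests that this period might be unbounded on $\rat_d$. Favre--Rivera-Letelier~\cite{FRL25} and Favre~\cite{Fav25} proved that along a meromorphic family either most multipliers blow up or all exponents stay bounded. Gong~\cite{Gon25} obtained a dichotomy of this kind for arbitrary degenerating sequences, and showed that the lengths of such a sequence have at most $2d-2$ non-trivial orders of growth. In the bounded case, her proof shows that most lengths converge to elements of one finite-dimensional $\Q$-vector space. Thus very little independence is visible in the limit at infinity. The same is true of a sequence converging to an exceptional map.

\begin{example}
For $f_t(z)=z^3+t/z^3$, the characteristic exponents of all cycles other than $\infty$ tend to $\log 3$ as $t\to0$, uniformly in the period. See Example~\ref{eg: mcmullen}.
\end{example}

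Our first theorem says that the period is nevertheless bounded.

\begin{introthm}\label{thm: A}
For all $d\ge2$ and $r\ge1$ there is an integer $N(d,r)$ such that every non-exceptional $f\in\Rat_d(\C)$ has $r$ cycles of period at most $N(d,r)$ whose lengths are linearly independent over $\Q$.
\end{introthm}

\begin{rmk}
The case $r=2$ is a finite test: $f$ is exceptional if and only if the non-zero lengths of its cycles of period at most $N(d,2)$ are pairwise commensurable.
\end{rmk}

We deduce this from a statement of Mordell--Lang type for a single period. Its bound is linear in the dimension and does not depend on the map.

\begin{introthm}\label{thm: B}
There are a constant $C=C(d)$ and finite sets $\cE_n\subset\rat_d(\C)$, $n\ge1$, with the following property. If $f$ is non-exceptional and $[f]\notin\cE_n$, then for every $\Q$-vector subspace $V\subset\R$,
\[
\#\bigl\{x\in\Per_n(f):\ \lambda(x)\ne0,\ \log|\lambda(x)|\in V\bigr\}\le Cn\,(\dim_\Q V+n^2).
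\]
The sets $\cE_n$ consist of algebraic points whose heights are bounded independently of $n$.
\end{introthm}

\begin{rmk}
Let $f$ be as in the theorem. If $n$ is large in terms of $d$, the lengths of period $n$ span a space of dimension at least $d^n/(2Cn)$. There are about $d^n/n$ cycles, so this is optimal up to the constant, which has to grow with $d$ (Example~\ref{eg: symmetric}). Also, at most $C(1+n^2)$ cycles of exact period $n$ have the same length. If $[f]$ is transcendental or has large height, these conclusions hold for all such periods at once.
\end{rmk}

For the multipliers themselves, rather than their moduli, the finite sets can be removed at the cost of a power of $n$. Let $\rho_n(f)$ be the rank of the subgroup of $\C^*$ generated by the non-zero multipliers of the points of $\Per_n(f)$.

\begin{introthm}\label{thm: C}
There are constants $C$ and $n_0$, depending only on $d$, such that
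\[
\rho_n(f)\ge\frac{d^n}{Cn^4}
\]
for every non-exceptional $f\in\Rat_d(\C)$ and every $n\ge n_0$.
\end{introthm}

\begin{rmk}
For $r\ge3$, one therefore finds $r$ multiplicatively independent multipliers in period at most $\log_dr+4\log_d\log r+O_d(1)$, and the leading term is sharp. We do not obtain such an explicit rate in Theorem~\ref{thm: A}, whose proof applies~\cite{JXZ23} to each class in some $\cE_n$. We do not know whether the sets $\cE_n$ can be taken to be empty.
\end{rmk}

The proofs use all the absolute values of a number field at once. At each place, at most $2d-2$ cycles in $\Per_n(f)$ come extremely close to a critical point. After truncating the contribution of these cycles, we prove a large sieve inequality: the lengths measured at the different places are almost orthogonal as functions on $\Per_n(f)$ (Proposition~\ref{prop: sieve}). This is a weighted form of the energy argument of Baker--Rumely~\cite{BR06} and Favre--Rivera-Letelier~\cite{FRL06}, and its constant is linear in the height of $f$.

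We then treat large and bounded height separately, as DeMarco--Krieger--Ye~\cite{DKY20} do for a different problem. When the height is large, the sieve and Ingram's theorem on the critical height~\cite{Ing18} show that most cycles have a place where they are much more attracting than nearly all others, and this forces independence. The scarcity of attracting cycles at each place is also the basis of~\cite{BIJL14,Ing18}, and averages of heights of multipliers are estimated in~\cite{GOV20}. To pass from bounded height to finiteness in Theorem~\ref{thm: B}, we follow the strategy of Bombieri--Masser--Zannier~\cite{BMZ99}. As in~\cite{JXZ23}, moduli are handled through the pair $(f,\bar f)$. For Theorem~\ref{thm: C}, we observe that half of the Galois conjugates of a non-exceptional map of bounded height lie in a fixed compact set of non-exceptional maps. There the lengths have variance bounded from below, and the sieve converts variance into rank.

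\medskip

Unless stated otherwise, $C$ denotes a positive constant that depends only on $d$ and may change from line to line.

\section{Periodic points over a complete valued field}

In \S\ref{sec: chordal}--\ref{sec: truncated}, the field $k$ is either $\C$ with its usual absolute value, or $\C_p$. We fix $f\in\Rat_d(k)$ and a period $n\ge1$.

\subsection{The chordal metric}\label{sec: chordal}
Equip $k^2$ with the Euclidean norm if $k=\C$, and with the maximum norm otherwise. Let $\hat x$ denote a lift of $x\in\P^1(k)$ of norm $1$. The chordal distance is $[x,y]=|\hat x\wedge\hat y|\le1$. The M\"obius transformations preserving it act transitively on $\P^1(k)$. We write $|df|$ for the norm of the derivative in this metric.

Let $F=(P,Q)$ be a lift of $f$, and let $W$ be the form of degree $2d-2$ with $W(z,1)=P'Q-PQ'$. Its zeros are the critical points. Sums and products indexed by $c$ run over these points, with multiplicity. Write $|F|$ and $|W|$ for the largest absolute value of a coefficient, and $|\Res f|=|\Res(P,Q)|/|F|^{2d}$. Set
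\[
\Lambda=\frac{A\,|F|^2}{|W|\,|\Res f|^2},\qquad \kappa=\log\Lambda,
\]
where $A=1$ if $k=\C_p$, and $A$ is a large constant depending only on $d$ if $k=\C$.

\begin{lemma}\label{lem: lipschitz}
We have $\Lambda\ge1$, and $\Lambda\ge100d$ if $k=\C$. For all $x,y\in\P^1(k)$,
\[
[f(x),f(y)]\le\Lambda[x,y],\qquad
\Lambda^{-1}\prod_c[x,c]\le|df|(x)\le\Lambda\prod_c[x,c].
\]
\end{lemma}
\begin{proof}
The implied constants below depend only on $d$, and equal $1$ if $k=\C_p$. Clearly $|\Res f|\ll1$ and $|W|\ll|F|^2$. The elimination identities for the resultant give
\begin{equation}\label{eq: resultant}
|\Res f|\,|F|\ll\|F(\hat x)\|\ll|F|.
\end{equation}
The polynomial $F(\hat x)\wedge F(\hat y)$ is divisible by $\hat x\wedge\hat y$, so its absolute value is $\ll|F|^2[x,y]$. Factoring $W$ gives $|W(\hat x)|\asymp|W|\prod_c[x,c]$. Since $|df|(x)=|W(\hat x)|/\|F(\hat x)\|^2$, the lemma follows.
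\end{proof}

\subsection{Separation of periodic points}
Put $B=\Lambda^n$ and $\varepsilon=B^{-5}$. The map $f^n$ is $B$-Lipschitz, so $|\lambda(x)|\le B$ on $\Per_n(f)$.

\begin{lemma}\label{lem: separation}
Let $c$ be a critical point of $f$.
\begin{enumerate}
\item Distinct points $x,y\in\Per_n(f)$ satisfy $[x,y]\ge B^{-4}\min\{1,|\lambda(x)-1|\}$.
\item At most one point $x\in\Per_n(f)$ satisfies $[x,c]<\varepsilon$.
\item If $\eta=[f^n(c),c]<B^{-6}$, then some $x\in\Per_n(f)$ satisfies $[x,c]\le B\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $[f^n(0),0]<B^{-2}$. Then $|f^n|<1$ on the open disc about $0$ of radius $1/(2B)$ if $k=\C$, and of radius $1/B$ otherwise. So the Taylor coefficients of $f^n$ at $0$ satisfy $|a_j|\le(2B)^j$, respectively $|a_j|\le B^j$. It follows that
\begin{equation}\label{eq: taylor}
|f^n(z)-f^n(z')-a_1(z-z')|\le B^3R\,|z-z'|\quad\text{if }|z|,|z'|\le R<B^{-2}.
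\end{equation}
Note also that $[z,0]\le|z|\le B[z,0]$ when $[z,0]<B^{-2}$. In each case we first conjugate $f$ by an isometry.

(1) Assume $x=0$ and $[x,y]<B^{-4}$. Then \eqref{eq: taylor} with $R=|y|$ gives $|1-\lambda(x)|\le B^3|y|\le B^4[x,y]$.

(2) Assume $c=0$, and let $x,y$ be two such points. The triangle inequality through $x$ gives $[f^n(0),0]<B^{-2}$. Now $a_1=0$, and \eqref{eq: taylor} applies with some $R<B^{-4}$. As $B^3R<1$, we get $x=y$.

(3) Assume $c=0$ and take $R=B\eta$. We have $|f^n(0)|\le R/2$ if $k=\C$, and $|f^n(0)|\le R$ otherwise. By \eqref{eq: taylor}, $f^n$ is a contraction of the disc $\{|z|\le R\}$ into itself, so it has a fixed point there.
\end{proof}

We call $x\in\Per_n(f)$ \emph{near-critical} if some point of its cycle is at distance less than $\varepsilon$ from a critical point. By (2), \emph{there are at most $2d-2$ near-critical cycles}.

\subsection{Truncated lengths}\label{sec: truncated}
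We regularize $\log[x,y]^{-1}$ by decomposing it into positive semi-definite kernels. This device, and the use of nearest neighbours in Lemma~\ref{lem: energy}, come from electrostatics~\cite{Ons39,FdlL86}.

Define $\varphi(t)=0$ for $t\ge1$. For $0\le t<1$, let $\varphi(t)=1$ if $k=\C_p$, and $\varphi(t)=1-\frac32t+\frac12t^3$ if $k=\C$. For every $s>0$, the kernel $\varphi([x,y]/s)$ is positive semi-definite. Indeed, over $\C_p$ it is the indicator function of an equivalence relation. Over $\C$, the chordal distance is the Euclidean distance on a sphere in $\R^3$, and the kernel is the normalized volume of the intersection of the balls of diameter $s$ centred at $x$ and $y$.

By Frullani's integral, $\log[x,y]^{-1}=K(x,y)+T(x,y)$, where
\[
K(x,y)=\int_\varepsilon^\infty\Bigl(\varphi\Bigl(\frac{[x,y]}s\Bigr)-\varphi\Bigl(\frac1s\Bigr)\Bigr)\frac{ds}s,
\qquad
T(x,y)=\int_0^\varepsilon\varphi\Bigl(\frac{[x,y]}s\Bigr)\frac{ds}s .
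\]
We have $T\ge0$, and $T(x,y)=0$ when $[x,y]\ge\varepsilon$. The value $K(x,x)$ is $\log\varepsilon^{-1}$ over $\C_p$ and $\log\varepsilon^{-1}+\frac43$ over $\C$. Hence
\begin{equation}\label{eq: Kbound}
0\le K(x,y)\le K(x,x)\le6n\kappa .
\end{equation}
For finitely supported real functions $a,b$ on $\P^1(k)$, put $K(a,b)=\sum a(x)b(y)K(x,y)$. This form is positive semi-definite on functions of sum zero.

Let
\[
X=\{x\in\Per_n(f):\lambda(x)\notin\{0,1\}\}.
\]
The map $f$ permutes $X$. We write $\langle a,b\rangle=\sum_{x\in X}a(x)b(x)$ and $\|a\|^2=\langle a,a\rangle$. A function $a\colon X\to\R$ is \emph{balanced} if it has sum zero and is constant on each cycle.

\begin{lemma}\label{lem: energy}
Every balanced function $a$ satisfies
\[
K(a,a)\le\sum_{x\ne y}a(x)a(y)\log\frac1{[x,y]}+\sum_xa(x)^2\Bigl(6n\kappa+\log^+\frac1{|\lambda(x)-1|}\Bigr).
\]
\end{lemma}
\begin{proof}
For $0<s\le\varepsilon$, let $X_s=\{x\in X:|\lambda(x)-1|<s/\varepsilon\}$. By Lemma~\ref{lem: separation}(1), two distinct points of $X$ at distance less than $s$ both lie in $X_s$. Positivity of the kernel on $X_s$ therefore gives
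\[
\sum_{x\ne y}a(x)a(y)\varphi([x,y]/s)\ge-\sum_{x\in X_s}a(x)^2.
\]
Integrating against $ds/s$, we get
\[
\sum_{x\ne y}a(x)a(y)T(x,y)\ge-\sum_xa(x)^2\log^+|\lambda(x)-1|^{-1}.
\]
The diagonal terms of $K(a,a)$ are bounded by \eqref{eq: Kbound}.
\end{proof}

For $x\in\Per_n(f)$ with $\lambda(x)\ne0$, define the \emph{excess} and the \emph{truncated length} by
\[
\xi(x)=\sum_{j=0}^{n-1}\sum_cT(f^j(x),c),\qquad u(x)=\log|\lambda(x)|+\xi(x).
\]
Both are constant on cycles. The excess is non-negative, and it vanishes unless $x$ is near-critical.

\begin{lemma}\label{lem: truncated}
We have $|u(x)|\le Cn^2\kappa$. Moreover, $\langle a,u\rangle^2\le Cn^3\kappa\,K(a,a)$ for every balanced $a$.
\end{lemma}
\begin{proof}
We have $u(x)=\sum_{j<n}\psi(f^j(x))$, where
\[
\psi(x)=\log|df|(x)+\sum_cT(x,c)=\log\frac{|df|(x)}{\prod_c[x,c]}-\sum_cK(x,c).
\]
Lemma~\ref{lem: lipschitz} and \eqref{eq: Kbound} give $|\psi|\le Cn\kappa$, which proves the first claim.

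Choose $b\in\P^1(k)$ at distance at least $\Lambda\varepsilon$ from $\Per_n(f)$. Over $\C_p$ this is possible because $\Lambda\varepsilon\le1$ and the residue field is infinite. Over $\C$, a ball of radius $t$ has normalized area $t^2$, and $(d^n+1)(\Lambda\varepsilon)^2<1$. The preimages $b_1,\dots,b_d$ of $b$ are then at distance at least $\varepsilon$ from $\Per_n(f)$.

The form $F\wedge\hat b$ has zeros $b_1,\dots,b_d$. Hence $\|F(\hat x)\|\,[f(x),b]$ is a constant multiple of $\prod_i[x,b_i]$. Likewise $|W(\hat x)|$ is a constant multiple of $\prod_c[x,c]$. For $x\in X$, it follows that
\[
\psi(x)=\text{const}-\sum_cK(x,c)+2\sum_iK(x,b_i)-2K(f(x),b).
\]
Put $\nu=\sum_c\delta_c-2\sum_i\delta_{b_i}+2\delta_b$. Since $a$ is balanced, we get $\langle a,u\rangle=n\langle a,\psi\rangle=-nK(a,\nu)$. The function $\nu$ has sum zero, and $K(\nu,\nu)\le(4d)^2\cdot6n\kappa$. The Cauchy--Schwarz inequality concludes the proof.
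\end{proof}

\subsection{Non-exceptional complex maps}
We now take $k=\C$. Every superattracting cycle contains a critical point, and every cycle of parabolic petals attracts one~\cite[\S10]{Mi06a}. So the points of $\Per_n(f)\setminus X$ have total multiplicity at most $4dn$ as fixed points of $f^n$. In particular,
\begin{equation}\label{eq: fatou}
\#(\Per_n(f)\setminus X)\le4dn,\qquad d^n-4dn\le\#X\le d^n+1 .
\end{equation}

\begin{thm}[{\cite[Theorem 1.4]{JXZ23}}]\label{thm: JXZ}
The lengths of the cycles of a non-exceptional complex rational map of degree at least $2$ span a $\Q$-vector space of infinite dimension.
\end{thm}

The next fact is well known. We include a short proof.

\begin{lemma}\label{lem: closed}
The exceptional maps form a Zariski closed subset of $\Rat_d$ defined over $\Q$.
\end{lemma}
\begin{proof}
Consider the maps for which there is a non-zero binary form $G$ of degree $24$ such that $G\circ F$ is proportional to $W^{12}G$. They form the projection of a closed subset of $\Rat_d\times\P^{24}$ defined over $\Q$. We show that they are exactly the exceptional maps.

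An exceptional map has orbifold weights $o(x)\in\{1,2,3,4,6,\infty\}$ with $o(f(x))=o(x)\deg_xf$ and $\sum(1-1/o(x))=2$, see~\cite[\S19]{Mi06a} and~\cite{Mi06b}. The form $G$ vanishing to order $12(1-1/o(x))$ at each $x$ has the required property. Conversely, given $G$, the tensor $dz^{12}/G(z,1)$ is an eigenvector of $f^*$, with some eigenvalue $\gamma\ne0$. Then $\lambda(x)^{12}=\gamma^n$ for all $n$ and all $x\in\Per_n(f)$ outside the zeros of $G$. So $f$ is exceptional by Theorem~\ref{thm: JXZ}.
\end{proof}

\begin{prop}\label{prop: pairs}
Let $\cK\subset\Rat_d(\C)$ be a compact set of non-exceptional maps. There are $\gamma>0$ and $n_1$ such that, for all $f\in\cK$ and $n\ge n_1$, the set $\Per_n(f)$ contains at least $\gamma d^n$ disjoint pairs of repelling points whose lengths differ by at least $1$.
\end{prop}
\begin{proof}
It suffices to treat the maps $f$ in a small neighbourhood of a given $f_0\in\cK$.

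\smallskip
\emph{Step 1: two inverse branches with different derivatives.} By Theorem~\ref{thm: JXZ}, $f_0$ has infinitely many distinct characteristic exponents. Only finitely many cycles are non-repelling or meet the forward orbit of a critical point. So there are repelling periodic points $p,q$ with different exponents, lying on no critical orbit. Choose a coordinate in which $p=0$ and $q\ne\infty$, and let $s$ be a common period. Let $\phi_p,\phi_q$ be the branches of $f_0^{-s}$ fixing $p,q$, on small discs $D_p,D_q$ about these points.

The backward orbits of $p$ and $q$ under $f_0^s$ are dense in the Julia set. So for some $a$ there is a branch $\sigma$ of $f_0^{-sa}$ near $p$ with $\sigma(p)\in D_q$. Put $U_i=\{|z|<i\varrho\}$. We take $\varrho$ so small that $\overline U_3\subset D_p$, that $\sigma(\overline U_3)\subset D_q$, and that $\overline U_3$ contains no critical value of $f_0^4$. For some $b$ there is a branch $\tau$ of $f_0^{-sb}$ near $q$ with $\tau(q)\in U_1$.

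For large $j$, the maps $\phi_p^{a+j+b}$ and $\tau\circ\phi_q^j\circ\sigma$ are branches of $f_0^{-m}$, where $m=s(a+j+b)$, and they send $\overline U_3$ into $U_1$. By Koenigs' linearization, their derivatives are comparable to $|\phi_p'(p)|^j$ and $|\phi_q'(q)|^j$, uniformly in $j$. These two rates are different. By Koebe's theorem there is a constant $\Delta$ such that $|\beta'(z)|\le\Delta|\beta'(z')|$ for all univalent $\beta\colon U_2\to\C$ and all $z,z'\in U_1$. Fixing $j$ large, we obtain branches $g_1,g_2\colon\overline U_2\to U_1$ of $f_0^{-m}$ with
\begin{equation}\label{eq: twobranches}
\min_{\overline U_2}|g_1'|>3\Delta\max_{\overline U_2}|g_2'| .
\end{equation}
These branches and this inequality persist for $f$ near $f_0$.

\smallskip
\emph{Step 2: many inverse branches from $U_2$ to $U_1$.} We start with the classical count of~\cite{Lyu83}. Let $N_l$ be the number of branches of $f^{-l}$ defined on $U_3$. Their images are disjoint, so at most $2d-2$ of them contain a critical value of $f$. Thus $N_4=d^4$ and $N_{l+1}\ge d(N_l-2d+2)$. This gives $N_l\ge(1-2d^{-3})d^l\ge\frac34d^l$ for $l\ge4$.

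Let $E$ be the set of points with finite backward orbit under $f_0$. It consists of at most two superattracting periodic points. Choose an open set $O\supset E$ with $p\notin O$ and $f_0(\overline O)\subset O$. For $f$ near $f_0$ we still have $f(O)\subset O$, so $f^{-l}(p)$ does not meet $O$. By Montel's theorem, there is $t$ such that $f_0^t(U_1)\supset\P^1\setminus O$. Let $Z$ be the set of critical values of $f_0^t$ outside $O$.

For $z\notin E$, the ratio $\deg_z(f_0^i)/d^i$ tends to $0$ as $i\to\infty$. Fix $i$ such that $\sum_{z\in Z}\deg_z(f_0^i)\le d^i/4$. By Hurwitz's theorem, $Z$ has an open neighbourhood $O'$ on which $f^i$ takes each value at most $d^i/4$ times, for all $f$ near $f_0$. For $l\ge i$, the set $O'$ therefore contains at most $d^l/4$ points of $f^{-l}(p)$. Hence, for $l\ge\max\{i,4\}$, at least $d^l/2$ branches of $f^{-l}$ on $U_3$ send $p$ into the compact set $S=\P^1\setminus(O\cup O')$.

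Cover $S$ by finitely many open discs, each of which carries a branch of $f^{-t}$ with values in $U_1$ for all $f$ near $f_0$. Choose $\eta>0$ such that every set of diameter less than $\eta$ meeting $S$ lies in one of these discs. By the length--area inequality, a univalent map on $U_3$ whose image has small enough spherical area sends $U_2$ to a set of diameter less than $\eta$. The images of our branches are disjoint, so this applies to all but a bounded number of them. We compose the remaining ones with the branches of $f^{-t}$. For $l$ large, uniformly in $f$, this gives at least $d^l/4$ distinct branches $\beta\colon U_2\to U_1$ of $f^{-(l+t)}$.

\smallskip
\emph{Step 3: periodic points.} Take $l=n-t-m$. Each map $\beta\circ g_i$ sends $U_2$ into $U_1\Subset U_2$. It thus has an attracting fixed point $x_i$, which is a repelling point of $\Per_n(f)$ with
\[
|\lambda(x_i)|^{-1}=|\beta'(g_i(x_i))|\,|g_i'(x_i)|.
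\]
By \eqref{eq: twobranches}, we have $|\lambda(x_2)|>3|\lambda(x_1)|$. The maps $\beta\circ g_i$ are distinct branches of $f^{-n}$ on $U_2$. Their images are therefore disjoint, and so are the pairs $\{x_1,x_2\}$.
\end{proof}

\section{Heights and multiplicative rank}

\subsection{Heights}
Let $f\in\Rat_d(\Qb)$ and $n\ge1$. Take a number field $L$ over which $f$, its critical points and all points of $\Per_n(f)$ are defined. For each place $v$ of $L$, fix a corresponding embedding into $\C$ or $\C_p$, and put $w_v=[L_v:\Q_v]/[L:\Q]$. The objects of the previous section now carry an index $v$. The set $X$ does not depend on $v$.

We write $h(f)=\sum w_v\log|F|_v$, and $h(\alpha)=\sum w_v\log^+|\alpha|_v$ for a number $\alpha$. For a point $x=[x_0:x_1]\in\P^1(L)$, we use the variant $h(x)=\sum w_v\log\|(x_0,x_1)\|_v\ge0$. The product formula gives
\begin{equation}\label{eq: product}
\sum_vw_v\log[x,y]_v^{-1}=h(x)+h(y)\qquad(x\ne y).
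\end{equation}
Put $H=H(f)=\sum_vw_v\kappa_v$. By the product formula for the resultant,
\[
H=(4d+2)h(f)-h(W)+\log A,
\]
where $A$ is the Archimedean constant and $h(W)=\sum w_v\log|W|_v$ lies between $0$ and $2h(f)+C$. As $A$ is large, we get
\begin{equation}\label{eq: H}
1+h(f)\le H(f)\le C(1+h(f)).
\end{equation}
Summing \eqref{eq: resultant} over all places gives $|h(f(x))-d\,h(x)|\le CH$. So the canonical height $\hat h_f=\lim d^{-j}h\circ f^j$ satisfies $|\hat h_f-h|\le CH$. For $x\in\Per_n(f)$ and for every root $c$ of $W$, we thus have
\begin{equation}\label{eq: heightbounds}
h(x)\le CH,\qquad h(c)\le CH,\qquad h(\lambda(x))\le nH .
\end{equation}

Let $h([f])$ be the infimum of the heights of the conjugates of $f$ over $\Qb$. Call two functions \emph{commensurate} if each is bounded above by an increasing affine function of the other.

\begin{thm}[{\cite[p.~103]{Sil12}, \cite[Theorem 1]{Ing18}}]\label{thm: ingram}
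The function $h([f])$ is commensurate to any ample Weil height on $\rat_d(\Qb)$. On the set of non-Latt\`es classes, it is commensurate to $\sum_c\hat h_f(c)$.
\end{thm}

We will use the following observation several times. \emph{A constructible subset of an affine variety over $\Qb$ is finite if its algebraic points have bounded height.} Indeed, on an infinite constructible set some coordinate omits only finitely many values.

\subsection{A large sieve inequality for lengths}
By Lemma~\ref{lem: truncated}, $u_v=0$ whenever $\kappa_v=0$. We omit these places from the next sum.

\begin{prop}\label{prop: sieve}
Every balanced function $a\colon X\to\R$ satisfies
\[
\sum_vw_v\frac{\langle a,u_v\rangle^2}{\kappa_v}\le Cn^4H\,\|a\|^2 .
\]
\end{prop}
\begin{proof}
Since $a$ has sum zero, \eqref{eq: product} gives
\[
\sum_vw_v\sum_{x\ne y}a(x)a(y)\log[x,y]_v^{-1}=-2\sum_xa(x)^2h(x)\le0 .
\]
Moreover $\sum_vw_v\log^+|\lambda(x)-1|_v^{-1}=h(\lambda(x)-1)\le2nH$. Summing Lemma~\ref{lem: energy} over all places, we obtain
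\[
\sum_vw_vK_v(a,a)\le8nH\|a\|^2.
\]
All terms on the left are non-negative, and we conclude by Lemma~\ref{lem: truncated}.
\end{proof}

As a first application, we show that the total excess $\Xi(x)=\sum_vw_v\xi_v(x)$ is large for almost all $x$, provided some critical orbit has large height.

\begin{prop}\label{prop: excess}
Let $\gamma>0$, and suppose that $\hat h_f(c)\ge\gamma H$ for some critical point $c$. Then $\Xi(x)\ge\gamma nH/4$ for all but $C(d,\gamma)\,n^2$ points $x\in X$.
\end{prop}
\begin{proof}
We may assume that $n$ is large in terms of $d$ and $\gamma$. Let $\overline\Xi$ be the mean of $\Xi$ on $X$. By the product formula for $\lambda(x)$, we have $\Xi=\sum_vw_vu_v$. The Cauchy--Schwarz inequality and Proposition~\ref{prop: sieve} give $\langle a,\Xi\rangle^2\le Cn^4H^2\|a\|^2$ for all balanced $a$. Taking $a=\Xi-\overline\Xi$, we get
\begin{equation}\label{eq: variance}
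\|\Xi-\overline\Xi\|^2\le Cn^4H^2 .
\end{equation}

We now bound $\overline\Xi$ from below. The point $c$ is not periodic. At every place,
\[
\sum_{x\in\Per_n(f)}T_v(x,c)\ge\log[f^n(c),c]_v^{-1}-7n\kappa_v .
\]
Indeed, if the right-hand side is positive, this follows from Lemma~\ref{lem: separation}(3) and \eqref{eq: Kbound}. Since $h(f^n(c))\ge(\gamma d^n-C)H$, formula \eqref{eq: product} gives
\[
\sum_{x\in\Per_n(f)}\sum_vw_vT_v(x,c)\ge(\gamma d^n-Cn)H .
\]
Each $x$ contributes at most $h(x)+h(c)\le CH$ to this sum. By \eqref{eq: fatou}, the same bound holds, with another $C$, for the sum over $X$. As $f$ permutes $X$, we deduce that $\sum_{x\in X}\Xi(x)\ge n(\gamma d^n-Cn)H$. Hence $\overline\Xi\ge\gamma nH/2$. The result follows from \eqref{eq: variance} and Chebyshev's inequality.
\end{proof}

\subsection{Maps of large height}
An \emph{$M$-marked pair} of period $n$ consists of two non-exceptional maps $f,g$ of degree $d$, distinct points $x_1,\dots,x_M\in\Per_n(f)$, and distinct points $y_1,\dots,y_M\in\Per_n(g)$, all with non-zero multipliers. We attach to it the point $\alpha\in\Gm^M$ with coordinates
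\[
\alpha_i=(f^n)'(x_i)\cdot(g^n)'(y_i).
\]
The \emph{rank} of a point of $\Gm^M(\C)$ is the rank of the subgroup of $\C^*$ generated by its coordinates.

\begin{thm}\label{thm: largeheight}
There are constants $h_0$ and $C_0$, depending only on $d$, with the following property. For every $M$-marked pair of period $n$ over $\Qb$ with $\max\{h([f]),h([g])\}\ge h_0$ and $M\ge C_0n^3$, we have
\[
\rank\alpha\ge\frac M{64\,dn}.
\]
\end{thm}
\begin{proof}
We may assume that $h([f])\ge h([g])$. After conjugating, we may also assume that $h(f)\le h([f])+1$ and $h(g)\le h([g])+1$. We work over a number field suitable for both maps. The symbols $H,X,\xi_v,u_v,\Xi$ refer to $f$, and we put $\kappa_v^*=\kappa_v(f)+\kappa_v(g)$. By \eqref{eq: H}, we have $\sum w_v\kappa^*_v\le CH$.

If $h_0$ is large, Theorem~\ref{thm: ingram} and \eqref{eq: H} provide $\gamma=\gamma(d)>0$ and a critical point $c$ with $\hat h_f(c)\ge\gamma H$. If $C_0$ is large, then by Proposition~\ref{prop: excess} and \eqref{eq: fatou} there is a set $I_0$ of at least $M/2$ indices $i$ with $x_i\in X$ and $\Xi(x_i)\ge\gamma nH/4$.

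\smallskip
Let $\theta>0$. Say that a place $v$ \emph{isolates} $i$ if $\xi_v(x_i)>\theta M\kappa^*_v$. Let $I_1$ be the set of indices in $I_0$ that no place isolates. At each place, $\xi_v$ is non-zero at no more than $(2d-2)n$ points. Therefore
\[
\#I_1\cdot\frac{\gamma nH}4\le\sum_vw_v\sum_{i\in I_1}\xi_v(x_i)\le(2d-2)n\,\theta M\cdot CH .
\]
Fix $\theta=\theta(d)$ so small that this forces $\#I_1\le M/4$. Then $I=I_0\setminus I_1$ has at least $M/4$ elements. For each $i\in I$, choose a place $v_i$ isolating $i$, and put $b_{ij}=-\log|\alpha_j|_{v_i}$.

By Lemma~\ref{lem: truncated} and the Lipschitz bound for $g^n$,
\[
b_{ii}\ge\xi_{v_i}(x_i)-Cn^2\kappa^*_{v_i}\ge\tfrac12\xi_{v_i}(x_i)>0,
\]
provided $C_0$ is large. If neither $x_j$ nor $y_j$ is near-critical at $v_i$, then Lemma~\ref{lem: truncated}, applied to $f$ and to $g$, gives
\begin{equation}\label{eq: offdiagonal}
|b_{ij}|\le Cn^2\kappa^*_{v_i}\le\eta\,b_{ii},\qquad\eta=\frac{C_1n^2}M,
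\end{equation}
where $C_1$ depends only on $d$, and not on $C_0$.

\smallskip
Define a graph on $I$ by joining $i\ne j$ when $x_j$ or $y_j$ is near-critical at $v_i$, or when $x_i$ or $y_i$ is near-critical at $v_j$. It has at most $(4d-4)n\,\#I$ edges. By Tur\'an's theorem, it has an independent set $J$ with $\#J\ge\#I/(8dn)\ge M/(32dn)$.

The matrix $S=(b_{ij}/b_{ii})_{i,j\in J}$ has diagonal entries $1$. By \eqref{eq: offdiagonal}, its other entries have modulus at most $\eta$. We use the standard inequality $(\operatorname{tr}S)^2\le\rank(S)\sum S_{ij}^2$, compare~\cite{Alo09}. It gives
\[
\rank S\ge\frac{\#J}{1+\eta^2\#J}\ge\frac12\min\{\#J,\eta^{-2}\}.
\]
If $C_0\ge C_1^2$, then $\eta^{-2}\ge M/n$, so $\rank S\ge M/(64dn)$. The columns of $S$ are the images of the $\alpha_j$, $j\in J$, under a group homomorphism to $\R^J$. Hence $\rank\alpha\ge\rank S$.
\end{proof}

\subsection{Finiteness of points of small rank}
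The next proposition adapts the method of~\cite{BMZ99}. Because $R$ is much larger than $r$, a weak lower bound for heights is sufficient.

\begin{prop}\label{prop: torus}
Let $Y\subset\Gm^M$ be a constructible set defined over $\Q$, of dimension at most $e$, where $e\ge1$. Let $r\ge0$ be an integer and $R=5e(r+1)$. Suppose that the points of $Y(\Qb)$ of rank less than $R$ have bounded height. Then $Y(\C)$ has only finitely many points of rank at most $r$, and they are algebraic.
\end{prop}
\begin{proof}
In this proof, constants may depend on $Y$ and $r$. Let $G\subset\Gm^M$ be an algebraic subgroup of dimension less than $R$. It is defined over $\Q$, and its points have rank less than $R$. So the algebraic points of $Y\cap G$ have bounded height, and $Y\cap G$ is a finite set of algebraic points. This settles the case $M<R$. In general, it shows that a point $\alpha\in Y(\C)$ of rank at most $r$ is algebraic, and its height is then bounded. By Northcott's theorem, it remains to bound $D=[\Q(\alpha):\Q]$.

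Let $\Gamma$ be the group generated by the coordinates of $\alpha$. It contains at most $2D^2$ roots of unity. Its other elements have height at least $1/(CD^2)$, by Dobrowolski's theorem~\cite{Dob79}. Under the logarithmic embedding, the height becomes a norm on a real vector space of dimension at most $r$. Comparing volumes of balls, we see that $\Gamma$ has at most $2D^2(1+CtD^2)^r$ elements of height at most $t$.

Choose any $R$ coordinates of $\alpha$. The $(N+1)^R$ monomials in them with exponents in $\{0,\dots,N\}$ have height at most $CN$, so they take at most $CN^rD^{2r+2}$ values. Since $R-r\ge4e(r+1)$, there is an integer $1\le N\le CD^{1/(2e)}$ such that two of these monomials coincide, for every choice of the $R$ coordinates.

Let $G$ be the subgroup defined by all relations $\prod\alpha_i^{m_i}=1$ with $\max|m_i|\le N$. In the quotient of $\Q^M$ by these vectors $(m_i)$, any $R$ of the standard basis vectors are dependent. So $\dim G<R$, and $Y\cap G$ is finite. It contains the $D$ conjugates of $\alpha$. On the other hand, $G$ is cut out by polynomials of degree at most $MN$. Write $Y$ as a finite union of irreducible locally closed sets $Y_j$. The points of $Y_j\cap G$ are isolated common zeros of these polynomials on $\overline{Y_j}$. By B\'ezout's inequality, there are at most $\deg(\overline{Y_j})(MN)^e$ of them. Thus $D\le CN^e\le CD^{1/2}$, and $D$ is bounded.
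\end{proof}

\section{Proof of the main results}

\subsection{Lengths in a rational subspace}

\begin{proof}[Proof of Theorem~\ref{thm: B}]
Fix $n$ and put $e=4d+2$. For each integer $r\ge0$, let $R=5e(r+1)$ and
\[
M=M(r)=\lceil C_0n^3\rceil+64\,dnR .
\]
Then $M(r)\le Cn(r+n^2)$. By Lemma~\ref{lem: closed}, the $M$-marked pairs of period $n$ form a quasi-projective variety $Z$ over $\Q$, possibly reducible. It is empty for all but finitely many $r$. Its projection to $\Rat_d\times\Rat_d$ has finite fibres, so $\dim Z\le e$. Let $Y$ be the image of the morphism $\alpha\colon Z\to\Gm^M$. It is constructible and defined over $\Q$, and $Y(\Qb)=\alpha(Z(\Qb))$.

Consider a point of $Y(\Qb)$ of rank less than $R$. By Theorem~\ref{thm: largeheight}, every marked pair over $\Qb$ above this point satisfies
\begin{equation}\label{eq: small}
h([f])<h_0\quad\text{and}\quad h([g])<h_0.
\end{equation}
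Multipliers are invariant under conjugacy, so \eqref{eq: H} and \eqref{eq: heightbounds} show that the coordinates of the point have height at most $Cn$. By Proposition~\ref{prop: torus}, $Y(\C)$ has only finitely many points of rank at most $r$, and all of them are algebraic.

Let $\cE_{n,r}$ be the set of classes $[f]$ that occur in the marked pairs above these points. It is a constructible subset of $\rat_d$ defined over $\Qb$. By \eqref{eq: small}, its algebraic points have height less than $h_0$. So it is a finite set of algebraic points. Put $\cE_n=\bigcup_r\cE_{n,r}$, which is also finite.

Now let $f$ be non-exceptional. Suppose that a subspace $V$ of dimension $r$ contains the lengths of $M(r)$ distinct points $x_i\in\Per_n(f)$. Take $g=\bar f$ and $y_i=\bar x_i$, where the bar denotes complex conjugation. This is a marked pair with $\alpha_i=|\lambda(x_i)|^2$. Hence $\rank\alpha\le r$ and $[f]\in\cE_n$.
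\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: A}]
Let $C$ be the constant of Theorem~\ref{thm: B}, and choose $n$ with $d^n-4dn>Cn(r+n^2)$. Let $f$ be non-exceptional with $[f]\notin\cE_n$. Apply Theorem~\ref{thm: B} to the span $V$ of the lengths of the points of $\Per_n(f)$. By \eqref{eq: fatou}, we get $\dim V>r$. Each of these lengths is an integer multiple of the length of a cycle of exact period at most $n$.

By Theorem~\ref{thm: JXZ}, each of the finitely many non-exceptional classes in $\cE_n$ has $r$ cycles with independent lengths. Let $N(d,r)$ be the maximum of $n$ and of the periods of all these cycles.
\end{proof}

\subsection{Rank of the group of multipliers}

\begin{proof}[Proof of Theorem~\ref{thm: C}]
Throughout the proof, $n$ is large in terms of $d$.

\smallskip
\emph{Reduction to algebraic maps of bounded height.} List the points $x_1,\dots,x_M$ of $\Per_n(f)$ with non-zero multiplier. Consider all tuples $(g,y_1,\dots,y_M)$ in which $g$ is non-exceptional, the $y_i$ list the points of $\Per_n(g)$ with non-zero multiplier, and their multipliers satisfy every multiplicative relation satisfied by those of the $x_i$. These tuples form a non-empty constructible set defined over $\Q$. It has an algebraic point, and there $\rho_n(g)\le\rho_n(f)$. So we may assume that $f\in\Rat_d(\Qb)$.

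If $h([f])\ge h_0$, apply Theorem~\ref{thm: largeheight} with $g=f$ and $y_i=x_i$. By \eqref{eq: fatou}, it gives $\rho_n(f)\ge(d^n-4dn)/(64dn)$. We may therefore assume, after conjugating, that $h(f)\le h_0+1$. Then $H\le C$.

\smallskip
\emph{Good places.} By Lemma~\ref{lem: closed}, the complement in $\P^{2d+1}$ of the set of non-exceptional maps is the zero set of forms $G_1,\dots,G_s$ with integer coefficients, of a common degree $D$. For a suitable constant $A'$, the function
\[
\Theta(f)=\log\frac{A'\,|F|^D}{\max_i|G_i(F)|}
\]
is non-negative on the set of non-exceptional complex maps, and its sublevel sets are compact. Choose $i$ with $G_i(F)\ne0$. At finite places we have $|G_i(F)|_v\le|F|_v^D$. Writing $f_v$ for the complex map attached to an Archimedean place $v$, the product formula gives
\[
\sum_{v\mid\infty}w_v\Theta(f_v)\le\log A'+D\,h(f)\le C_2,
\]
where $C_2$ depends only on $d$. Let $\cK=\{\Theta\le2C_2\}$, and call an Archimedean place \emph{good} if $f_v\in\cK$. The good places have total weight at least $1/2$. Since $\cK$ is compact and depends only on $d$, they satisfy $\kappa_v\le C$.

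\smallskip
\emph{Removing the near-critical cycles.} At each good place $v$, take the pairs given by Proposition~\ref{prop: pairs}. They lie in $X$. Discard those containing a point that is near-critical at $v$. At least $d^n/C$ pairs remain.

Form a random subset $\Omega\subset X$ by keeping each cycle independently with probability $1/2$. Call a good place \emph{clean} if $\Omega$ contains no point that is near-critical there. Let $N_v$ be the number of remaining pairs at $v$ that lie in $\Omega$. For each such pair, the probability that it lies in $\Omega$ and that $v$ is clean is at least $2^{-2d}$. Taking expectations, we find a set $\Omega$ with
\begin{equation}\label{eq: omega}
\sum_{v\text{ clean}}w_vN_v\ge d^n/C .
\end{equation}

\smallskip
\emph{Conclusion.} At a clean place, we have $u_v=\log|\lambda|_v$ on $\Omega$. Let $u_v^\circ$ be equal to $u_v$ minus its mean over $\Omega$ on the set $\Omega$, and to zero elsewhere. This function is balanced. Each pair contributes at least $1/2$ to its squared norm, so $\|u_v^\circ\|^2\ge N_v/2$.

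The functions $\log|\lambda|_v$ come from homomorphisms to $\R$ defined on a group of rank $\rho_n(f)$. So the functions $u_v^\circ$, for $v$ clean, span a real vector space of dimension $m\le\rho_n(f)$. Let $a_1,\dots,a_m$ be an orthonormal basis of this space. Each $a_i$ is balanced and supported on $\Omega$, so $\langle a_i,u_v^\circ\rangle=\langle a_i,u_v\rangle$. By \eqref{eq: omega} and Proposition~\ref{prop: sieve},
\[
\frac{d^n}C\le\sum_{v\text{ clean}}w_v\|u_v^\circ\|^2
=\sum_{i=1}^m\sum_{v\text{ clean}}w_v\langle a_i,u_v\rangle^2
\le Cn^4\rho_n(f).\qedhere
\]
\end{proof}

\section{Examples}
We give details for the two examples mentioned in the introduction.

\begin{example}\label{eg: mcmullen}
Consider the McMullen maps $f_t(z)=z^3+t/z^3$, $t\in\C^*$, of degree $6$. The fixed point $\infty$ is superattracting but not totally ramified, so $f_t$ is not exceptional. The only points of local degree $3$ are $0$ and $\infty=f_t(0)$. A conjugacy between two of these maps is therefore of the form $z\mapsto az$. Comparing coefficients shows that the $f_t$ are pairwise non-conjugate.

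Fix $R>1$, and suppose that $|t|/R\le|z|^6\le R|t|$. Then $|f_t(z)|\le2\sqrt{R|t|}$. For small $t$ this gives $|f_t^2(z)|>2$, so $z$ escapes to $\infty$. Hence, as $t\to0$, the ratio $|z|^6/|t|$ leaves every compact subset of $(0,\infty)$, uniformly over all finite periodic points $z$. At these points,
\[
\Bigl|\frac{zf_t'(z)}{f_t(z)}\Bigr|=3\,\Bigl|\frac{z^6-t}{z^6+t}\Bigr|\longrightarrow3
\]
uniformly. The product of these quantities along a cycle is the modulus of its multiplier. So all characteristic exponents tend to $\log3$. The limiting lengths span a line, and in the language of~\cite{Gon25} every multiplier scale is trivial.

Nevertheless, Theorem~\ref{thm: B} shows that for each large $n$ and all but finitely many $t$, the lengths of period $n$ span a space of dimension at least $6^n/(Cn)$. By Theorem~\ref{thm: C}, we have $\rho_n(f_t)\ge6^n/(Cn^4)$ for all $n\ge n_0$ and all $t\ne0$.
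\end{example}

\begin{example}\label{eg: symmetric}
Let $f(z)=z^d+tz$ with $t$ transcendental. Its multiplier at $0$ is $t$, so $f$ is non-exceptional and $[f]$ lies in none of the sets $\cE_n$. The map commutes with $z\mapsto\zeta z$ whenever $\zeta^{d-1}=1$. Hence the group $\Z/n\times\Z/(d-1)$ acts on $\Per_n(f)$ and preserves multipliers.

A point $x\ne0,\infty$ with non-trivial stabilizer satisfies $f^j(x)=\zeta x$ for some such $\zeta$ and some $1\le j\le n/2$. There are at most $d^{n/2+1}$ of these points. Counting orbits gives
\[
\rho_n(f)\le\frac{d^n}{(d-1)n}+d^{n/2+1}+2 .
\]
So the constant in Theorem~\ref{thm: B} is at least $d-1$, and the factor $64d$ in Theorem~\ref{thm: largeheight} has the right order in $d$.
\end{example}

\end{document}
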